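\documentclass[aps,pre,onecolumn,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{bm,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cI}{\mathcal{I}_N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Non-convex large deviations for diluted Wishart random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diluted Wishart matrices are the basic null model for covariances of sparse data. The probability that an $N\times N$ matrix of this kind has $kN$ eigenvalues below $x$ is governed by a rate function $\Psi_x(k)$. P\'erez Castillo and Metz obtained $\Psi_x$ as the Legendre transform of a cumulant generating function, which they derived with replicas and evaluated numerically. We prove that this prescription fails in general. Take any aspect ratio, any bounded law of the nonzero entries, and any $x$ slightly outside a soft edge of the Marchenko--Pastur law. Then, for every sufficiently large fixed connectivity $d$, the function $\Psi_x$ is not convex, it exceeds the Legendre transform by an amount of order $d$, and the generating function has a first-order transition. We also find the true rate function in closed form, to leading order in $d$, around the typical value of $k$ for every $x>0$. Near an edge it is the minimum of two explicit branches, produced by vertices of atypical degree and by a uniform dilation of the spectrum.
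\end{abstract}
\maketitle

\section{Introduction}

Modern datasets often record many variables over a comparable number of observations, and their analysis usually begins with the spectrum of the sample covariance matrix \cite{Fan}. The number of eigenvalues on either side of a threshold decides, for instance, how many principal components are kept. To judge whether an observed count is significant, one needs the probability that pure noise would produce it.

For the Gaussian ensemble of Wishart \cite{Wishart}, this probability follows from the Coulomb gas method \cite{MV}. That method does not apply when most entries of the data matrix vanish, since the joint law of the eigenvalues is then unknown. Building on their work on random graphs \cite{MPC16}, P\'erez Castillo and Metz \cite{PCM} used replicas to express the cumulant generating function of the count through distributional equations, which they solved by population dynamics. They then identified the rate function with the Legendre transform of the result. The approach has since been extended to the conditioned spectral density \cite{PCMcond} and to the whole spectral distribution function \cite{GPC}, and it is reviewed in \cite{PCnotes}. The Legendre step requires a convex rate function, and convexity is not established in these works.

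The rigorous results we know of leave the rate function in variational form. At bounded connectivity it is an infimum over laws of random trees \cite{BC,BGM}. For sparse Wigner matrices with connectivity much larger than $\ln N$, Augeri \cite{Augeri} showed that it is an infimum over variance profiles, and her work is the closest to ours. More is known about extreme eigenvalues. Vertices of large degree create outliers \cite{SC,ADK,TY} and govern large deviations of the top eigenvalue \cite{AB}. A non-convex rate function has recently been found for the top eigenvalue of dense Wigner matrices with diluted Gaussian entries \cite{VLSV}, and a first-order transition occurs in the degree statistics of random graphs \cite{MPC19}. These works do not treat an extensive number of eigenvalues.

In this work we evaluate the rate function of the eigenvalue count at large connectivity, and we prove that it can differ from the Legendre transform. The main new ingredient is an inequality for variance profiles. It states that an inhomogeneity of the profile changes the integrated density of states by at most a constant times its entropic cost, uniformly up to the spectral edges. At the edges and outside the spectrum we find the sharp constant.

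Section \ref{sec:model} defines the ensemble, section \ref{sec:results} presents the results, and section \ref{sec:concl} discusses their scope. The proofs are collected in three appendices. Appendix \ref{app:A} reduces the problem to variance profiles, appendix \ref{app:B} proves the inequality, and appendix \ref{app:C} derives the theorems.

\section{Random matrix model and the general setting}\label{sec:model}

Let $\bm\xi$ be an $N\times P$ matrix, with $\alpha=P/N>0$ fixed, whose entries are independent with law
\begin{equation}
\frac dN\,P_\xi+\Big(1-\frac dN\Big)\delta_0 .
\end{equation}
We assume that $P_\xi$ is supported in $[-\xi_{\max},\xi_{\max}]$, normalize its second moment to one, and call its fourth moment $\mu_4$. Its mean is arbitrary, so the choice $P_\xi=\delta_1$ studied numerically in \cite{PCM} is included. Let $\cI(x)$ be the number of eigenvalues of $\bm M=\bm\xi\bm\xi^T/d$ that do not exceed $x>0$. Counting only those strictly below $x$ changes none of the results. We study
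\begin{equation}
\cF_x(y)=-\lim_{N\to\infty}\frac1N\ln\big\langle e^{-y\cI(x)}\big\rangle,\qquad
\Psi_x(k)=-\lim_{N\to\infty}\frac1N\ln\Prob\big[\cI(x)=\lfloor kN\rfloor\big].
\end{equation}
The prescription of \cite{PCM} replaces $\Psi_x$ by
\begin{equation}\label{eq:leg}
\Psi^*_x(k)=\sup_{y\in\mathbb R}\,[\cF_x(y)-ky].
\end{equation}

We do not need to assume that these limits exist. Our theorems hold whether $\Psi_x$ is read as a lower or as an upper limit. They hold with $\cF_x$ read as the limit along any subsequence that converges for all $y$. Such subsequences exist because the functions involved are $1$-Lipschitz in $y$. The limit $N\to\infty$ is always taken first, at fixed $d$.

For large $d$ the typical spectrum approaches the Marchenko--Pastur law \cite{MP}. This law has an atom of weight $k_-=\max(0,1-\alpha)$ at the origin and the density
\begin{equation}
\rho(\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda},\qquad \lambda_\pm=(1\pm\sqrt\alpha)^2 .
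\end{equation}
Let $F$ be its distribution function. For $k\in(k_-,1)$, let $q(k)$ be the solution of $F(q)=k$, and put $\kappa(k)=\min(k-k_-,1-k)$. The cost of changing the variance of the entries by a factor $u\ge0$ is measured by
\begin{equation}
h(u)=\sup_{t\in\mathbb R}\,[tu-\Lambda(t)],\qquad \Lambda(t)=\int P_\xi(d\xi)\,\big(e^{t\xi^2}-1\big).
\end{equation}
When the nonzero entries are $\pm1$, this is $h(u)=u\ln u-u+1$.

There are two natural ways to produce an atypical count. The first is to multiply all variances by $u_k=x/q(k)$. This dilates the spectrum until a fraction $k$ lies below $x$, at a cost $dN J_x(k)$, where
\begin{equation}\label{eq:J}
J_x(k)=\alpha\,h\big(x/q(k)\big).
\end{equation}
The second applies to thresholds in $\cO=(0,\infty)\setminus(\lambda_-,\lambda_+)$. One changes the degree of a single row or column until it pulls one eigenvalue across $x$. We shall see that this costs $d\gamma(x)$, where
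\begin{equation}\label{eq:gamma}
\gamma(x)=\beta\,h\Big(1+\frac{w(x)}\beta\Big),\qquad \beta=\max(1,\alpha),
\end{equation}
and $w(x)$ is the solution of
\begin{equation}\label{eq:w}
w+\alpha/w=x-1-\alpha,\qquad |w|\ge\sqrt\alpha .
\end{equation}
One has $w\ge\sqrt\alpha$ for $x\geq\lambda_+$, and $-\beta<w\le-\sqrt\alpha$ for $0<x\le\lambda_-$. Hence $\gamma$ is continuous and positive on $\cO$, including the edges.

\section{Results}\label{sec:results}

Our first theorem gives closed forms in a range where the dilation is the optimal mechanism.

\begin{theorem}\label{th:1}
Let $X\subset(0,\infty)$ be compact. There are $\theta_0,c_0>0$, depending only on $X$, $\alpha$ and $P_\xi$, such that the following holds for all $x\in X$.

(a) For $|\theta|\le\theta_0$,
\begin{equation}\label{eq:f}
\lim_{d\to\infty}\frac{\cF_x(\theta d)}d=f_x(\theta)\equiv\min_{u>0}\,\big[\alpha h(u)+\theta F(x/u)\big].
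\end{equation}

(b) If $k\in(k_-,1)$ and $J_x(k)\le c_0\kappa(k)$, then
\begin{equation}\label{eq:closed}
\lim_{d\to\infty}\frac{\Psi_x(k)}d=J_x(k).
\end{equation}

(c) For such $k$, condition on $\cI(x)=\lfloor kN\rfloor$. Then, for every $x'>0$, $\cI(x')/N\to F(x'/u_k)$ in probability as $N\to\infty$ and then $d\to\infty$.
\end{theorem}

For $\lambda_-<x<\lambda_+$, the condition in (b) holds on a neighborhood of the typical value $k=F(x)$ that does not depend on $d$. Part (c) says that the conditioned spectrum is a dilated Marchenko--Pastur law. Unlike the constrained Coulomb gas \cite{MV}, it develops no singularity at the threshold.

Equation (\ref{eq:closed}) also bears on the asymmetry of the rate function, which was attributed in \cite{PCM} to delta peaks in the spectrum. For entries $\pm1$, differentiating (\ref{eq:J}) at $k=F(x)$ gives
\begin{equation}
J_x''=\frac{\alpha}{[x\rho(x)]^2},\qquad J_x'''=-\frac{\alpha\,[5+3x\rho'(x)/\rho(x)]}{[x\rho(x)]^3}.
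\end{equation}
The third derivative vanishes only at isolated thresholds. The asymmetry therefore survives in a limit with no delta peaks at positive eigenvalues.

Outside the bulk the two mechanisms compete, and for small deviations no other mechanism does better.

\begin{theorem}\label{th:2}
Let $X\subset\cO$ be compact. Let $k\in(k_-,1)$ and $\kappa=|k-F(x)|$. As $\kappa\to0$, uniformly in $x\in X$, both $\liminf_{d\to\infty}\Psi_x(k)/d$ and $\limsup_{d\to\infty}\Psi_x(k)/d$ equal
\begin{equation}\label{eq:min}
(1+o(1))\,\min\{\gamma(x)\,\kappa,\;J_x(k)\}.
\end{equation}
\end{theorem}

The uniformity lets the threshold approach a nonzero edge. Write $x=\lambda_\pm(1\pm\delta)$ with $\delta>0$. The square-root behavior of $\rho$ gives, as $\delta,\kappa\to0$,
\begin{equation}\label{eq:edge}
J_x(k)\sim\frac{\alpha}{2\mu_4}\Big[\delta+\Big(\frac{\kappa}{A_\pm}\Big)^{2/3}\Big]^2,\qquad A_\pm=\frac{2\alpha^{1/4}\sqrt{\lambda_\pm}}{3\pi}.
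\end{equation}
On the scale $\kappa=s\delta^2$, expression (\ref{eq:min}) becomes $\delta^2\min\{\gamma(\lambda_\pm)s,\ \alpha/(2\mu_4)\}$. The rate function first grows linearly and then reaches a plateau, a shape that no Legendre transform can have. To state the consequences at finite $d$, define
\begin{equation}
\theta_c(x)=\inf_{k_-<k<1}\frac{J_x(k)}{|k-F(x)|},
\end{equation}
the lowest cost per displaced eigenvalue that a dilation can achieve.

\begin{theorem}\label{th:3}
(a) Let $x\in\cO\setminus\{\lambda_-,\lambda_+\}$ satisfy $\theta_c(x)<\gamma(x)$. There are a compact interval $K\subset(k_-,1)$ of positive length and a constant $c>0$ such that, for every sufficiently large $d$,
\begin{equation}
\Psi_x(k)\ge\Psi_x^*(k)+cd\qquad\text{for all }k\in K .
\end{equation}
Moreover $\Psi_x$ is not convex, and there is a point $y_c$ at which the derivative of $\cF_x$ jumps across $K$.

(b) Let $\lambda_\pm$ be a nonzero edge and $x=\lambda_\pm(1\pm\delta)$. For all sufficiently small $\delta>0$, the hypothesis of (a) holds and the infimum defining $\theta_c$ is attained. Let $k_c$ be the minimizer closest to $F(x)$. Then $K$ may be any compact interval of positive length lying strictly between $F(x)$ and $k_c$, and $y_c/d\to\pm\theta_c(x)$ as $d\to\infty$. As $\delta\to0$,
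\begin{equation}\label{eq:asym}
\theta_c(x)\sim\frac{4\pi\alpha^{3/4}}{\mu_4\sqrt{3\lambda_\pm}}\;\delta^{1/2},\qquad
|k_c-F(x)|\sim\frac{2\alpha^{1/4}\sqrt{3\lambda_\pm}}{\pi}\;\delta^{3/2}.
\end{equation}
\end{theorem}

For small $\kappa$ the true rate is close to $d\gamma\kappa$, whereas the proof shows that the Legendre transform is at most about $d\theta_c\kappa$. Since $\theta_c/\gamma=O(\delta^{1/2})$, eq.\ (\ref{eq:leg}) can underestimate the exponent by an arbitrarily large factor. The reason is that a dilation must first bring the edge up to the threshold, and it becomes economical only when many eigenvalues share this expense.

The hypothesis of (a) can be checked by hand. Take $\alpha=2$ and $P_\xi=\delta_1$, as in \cite{PCM}, and $x=5.85$. Then $w=1.6$ and $\gamma=2h(1.8)>0.51$. The dilation $u=1.015$ costs $2h(u)\le(u-1)^2=2.25\times10^{-4}$. Since $\lambda_+-x/u>0.064$, it displaces a fraction
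\begin{equation}
1-F(x/u)\ge\frac{\sqrt{5.59}}{2\pi\times5.83}\times\frac23\,(0.064)^{3/2}>6.9\times10^{-4}
\end{equation}
of the eigenvalues. Hence $\theta_c<0.33<\gamma$.

\section{Conclusion}\label{sec:concl}

We have obtained closed forms, at large connectivity, for the generating function and the rate function of the eigenvalue count of diluted Wishart matrices. We have also shown that the first does not always determine the second. For thresholds just outside a soft edge, the ensemble tilted by $e^{-y\cI(x)}$ skips a whole interval of values of $k$, and Theorem \ref{th:2} gives the probability of those values.

These results do not contradict the replica expression for $\cF_x$ in \cite{PCM}. They show that the passage from $\cF_x$ to $\Psi_x$ can fail even when $\cF_x$ is known exactly. It would be interesting to see whether the non-convex part corresponds to subdominant solutions of the replica equations, as it does for the top eigenvalue in \cite{VLSV}.

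Our proofs give no explicit value for the connectivity above which the transition occurs. In particular, we make no claim about the values $d=1,2$ examined numerically in \cite{PCM}. Deviations outside the ranges of Theorems \ref{th:1} and \ref{th:2}, and unbounded entries, are also left open.

\appendix

\section{Reduction to variance profiles}\label{app:A}

This appendix is a counterpart, for rectangular matrices at fixed $d$, of the reduction in \cite{Augeri}. The tree expansion of the moments that it uses is standard \cite{Zhu}.

Since $\Lambda'$ increases from $0$ to $\infty$ and $\Lambda''\le\xi_{\max}^2\Lambda'$, the function $h$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with
\begin{equation}\label{eq:h}
h(0)\le1,\qquad h(1)=h'(1)=0,\qquad h''(1)=\frac1{\mu_4},\qquad h''(u)\ge\frac1{\xi_{\max}^2u}.
\end{equation}
By interlacing, changing one row or one column of $\bm\xi$ changes $\cI(x)$ by at most one. Let $\bm H$ be the symmetric matrix of size $N+P$ with off-diagonal blocks $\bm\xi/\sqrt d$ and $\bm\xi^T/\sqrt d$. It has exactly $N-\cI(x)$ eigenvalues above $\sqrt x$. We call its indices vertices, and we give each of its eigenvalues mass $1/N$.

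\subsection{Profiles}

Let $\cV$ be the disjoint union of two intervals $\cV_1$ and $\cV_2$, of lengths $1$ and $\alpha$, which we call its sides. A \emph{profile} is a nonnegative step function $W$ on $\cV_1\times\cV_2$. We also regard it as a symmetric kernel on $\cV$ that only connects opposite sides. The symbol $\iint$ denotes integration over $\cV_1\times\cV_2$, and the degree $\int W(v,\cdot)$ is an integral over the side opposite to $v$. The cost of $W$ is $\cH(W)=\iint h(W)$.

We use the following result \cite[Theorem 2.1]{AEK}. For $\im z>0$, the equation
\begin{equation}\label{eq:qve}
1/g_v=z-(Wg)_v,\qquad v\in\cV,
\end{equation}
has a unique bounded solution with $\im g<0$. It has the form $g_v=\int\nu_v(d\lambda)/(z-\lambda)$, where $\nu_v$ is a symmetric probability measure on $[-2\sqrt D,2\sqrt D]$ and $D$ is the maximal degree. We put
\begin{equation}
\nu_W=\int\nu_v\,dv,\qquad F_W(x)=1-\nu_W\big((\sqrt x,\infty)\big).
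\end{equation}
Then $F_W(x)=F_{W/u}(x/u)$, and $F_W=F$ for $W=1$.

As in \cite{AEK}, the imaginary part of (\ref{eq:qve}) shows that the symmetric operator $|g|W|g|$ maps the positive function $|\im g|/|g|$ to a strictly smaller one. Its $L^2$ norm is therefore less than one. It follows that (\ref{eq:qve}) has an invertible linearization, so $g$ depends smoothly on the heights and lengths of the steps of $W$. It also follows, from $zg=1+gWg$, that $|z|\,\|g\|_2\le2\sqrt{1+\alpha}$. Thus $|\int g|\le2(1+\alpha)/|z|$, and
\begin{equation}\label{eq:lip}
|F_W(x)-F_W(x')|\le\frac{1+\alpha}\pi\,\big|\ln(x/x')\big|.
\end{equation}

For a rooted plane tree $T$ whose root has subtrees $T_1,\dots,T_n$, define $f_T^W=\prod_i Wf^W_{T_i}$, an empty product being $1$. Expanding (\ref{eq:qve}) in powers of $1/z$ shows that the moment of order $2j$ of $\nu_v$ is $\sum_{|T|=j}f^W_T(v)$, where $|T|$ is the number of edges. We need the following fact.

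\medskip\noindent
(M) \emph{Given a compact $X\subset(0,\infty)$ and $D,\epsilon>0$, there are $r$ and $\tau>0$ with this property. If $W$ has degrees at most $D$, and the moments of a symmetric measure $\nu$ up to order $2r$ are within $\tau$ of those of $\nu_W$, then $|1-\nu((\sqrt x,\infty))-F_W(x)|\le\epsilon$ on $X$.}
\medskip

Indeed, along a sequence of counterexamples we may assume that $\nu_W$ converges weakly. The limit is compactly supported and, by (\ref{eq:lip}), has no atom away from zero. By the method of moments $\nu$ has the same limit, which is a contradiction.

\begin{lemma}\label{lem:typ}
Let $C$ be a constant. Suppose that the entries of $\bm\xi$ are independent, bounded by $C$, and nonzero with probability at most $Cd/N$. Suppose also that $(N/d)\langle\xi_{i\mu}^2\rangle=W(i/N,\mu/N)+o(1)$ uniformly. Given $x,\epsilon>0$, for all large $d$ we have $\Prob[\,|\cI(x)/N-F_W(x)|>\epsilon\,]\to0$ as $N\to\infty$.
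\end{lemma}

\begin{proof}
Expand $N^{-1}\langle\mathrm{tr}\,\bm H^{2j}\rangle$ in closed walks. Walks with $n$ distinct vertices and $e$ distinct edges contribute $O(N^{n-1-e}d^{e-j})$. Only walks that trace a tree survive as $N\to\infty$, and for these $e\le j$. Those with $e<j$ contribute $O(1/d)$, and those with $e=j$ give $\sum_{|T|=j}\int f_T^W$. By (M), $\langle\cI(x)\rangle/N$ is within $\epsilon/2$ of $F_W(x)$ for large $d$ and then large $N$. The bounded-differences inequality, applied to the columns, finishes the proof.
\end{proof}

Apply the lemma to two coupled Bernoulli matrices with means $dW/N$ and $dW'/N$, and use interlacing. We obtain
\begin{equation}\label{eq:rank}
|F_W(x)-F_{W'}(x)|\le|R|\qquad\text{if $W=W'$ outside the rows and columns in $R\subset\cV$.}
\end{equation}

\subsection{Upper bound on probabilities}

\begin{proposition}\label{pr:up}
Fix a compact $X\subset(0,\infty)$ and $s,\epsilon>0$. For all large $d$ and then all large $N$, with probability at least $1-e^{-dNs}$ there is a profile $W$ such that $\cH(W)\le s+\epsilon$ and $|\cI(x)/N-F_W(x)|\le\epsilon$ for all $x\in X$.
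\end{proposition}

\begin{proof}
Let $\bm S$ be the matrix of the squared entries of $\bm H$, and put $\epsilon'=\epsilon/(6\beta)$.

\emph{Pruning.} Each row sum of $\bm S$ exceeds $D$ with probability at most $e^{-d[D-\beta\Lambda(1)]}$, and these events are independent on each side. So the probability that one of the sides contains more than $\epsilon'N$ such vertices is at most $2^{N+P+1}e^{-\epsilon'Nd[D-\beta\Lambda(1)]}$. Fix $D$ with $\epsilon'[D-\beta\Lambda(1)]>s+1$, and take $r,\tau$ from (M) with accuracy $\epsilon/2$.

The expected number of cycles of length at most $2r$ in the graph of nonzero entries is bounded by a constant $C_d$ independent of $N$. Hence there are $m$ vertex-disjoint such cycles with probability at most $C_d^m/m!$. For $m=\lceil\epsilon'N/2r\rceil$ this decays faster than any exponential in $N$.

Delete the vertices with row sum above $D$, and those of a maximal family of disjoint short cycles, by setting their entries to zero. Outside the exceptional events just bounded, at most $3\epsilon'N$ vertices are deleted, so $\cI/N$ changes by at most $\epsilon/2$. The resulting matrices $\bm H'$ and $\bm S'$ live on a graph of girth larger than $2r$, and $\bm S'$ has row sums at most $D$ and entries at most $\xi_{\max}^2/d$.

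\emph{Moments.} Define $f_T$ like $f_T^W$, with $\bm S'$ in place of $W$. For $j\le r$,
\begin{equation}
(\bm H'^{\,2j})_{vv}=\sum_{|T|=j}f_T(v)+O(1/d),
\end{equation}
with a constant depending only on $r$, $D$ and $\xi_{\max}$. To see this, note that every closed walk on the left traces a tree and crosses each of its edges an even number of times. Every homomorphic image of $T$ on the right is a tree as well. The terms with $j$ distinct edges are the same on both sides. Each remaining term contains a repeated factor of $\bm S'$, which is at most $\xi^2_{\max}/d$. The sum over the positions of its distinct edges is bounded by a power of $D$.

\emph{Coarse graining.} Partition the vertices into classes so that each class lies in one side, is entirely deleted or entirely kept, and each $\bm S'f_T$ with $|T|\le r$ varies by at most $\tau'$ on it. The number of classes can be bounded by some $n_0$ depending only on $r$, $D$ and $\tau'$. Let $\Pi$ be the operator that averages over classes. After ordering the vertices by class, let $W$ be the profile with values $N\,\Pi\bm S'\Pi$. It acts as $\Pi\bm S'\Pi$ and has degrees at most $D$.

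Each $f_T$ varies by $O(\tau')$ on a class, and
\begin{equation}
Wf_T^W-\bm S'f_T=W(f_T^W-f_T)+\Pi\bm S'(\Pi f_T-f_T)+(\Pi-1)\bm S'f_T .
\end{equation}
By induction on $T$, $\|f_T^W-f_T\|_\infty=O(\tau')$. For small $\tau'$ and large $d$, (M) now gives the required approximation of $\cI/N$.

\emph{Cost.} Fix a deterministic partition into at most $n_0$ classes, each within one side, and let $\widetilde W=N\,\Pi\bm S\Pi$. A block with $n$ entries satisfies $\langle e^{t\sum\xi_{i\mu}^2}\rangle\le e^{nd\Lambda(t)/N}$. By the Chernoff bound on both tails, the variable $Z=(nd/N)\,h(\widetilde W)$ of this block obeys $\Prob[Z\ge t]\le2e^{-t}$. Hence $\langle e^{\sigma Z}\rangle\le2/(1-\sigma)$ for $0<\sigma<1$.

The blocks are independent, and their variables $Z$ add up to $dN\cH(\widetilde W)$. A union bound shows that $\cH(\widetilde W)>s+\epsilon/2$ for some partition with probability at most
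\begin{equation}
n_0^{N+P}\Big(\frac2{1-\sigma}\Big)^{n_0^2}e^{-\sigma dN(s+\epsilon/2)} .
\end{equation}
Choose $\sigma$ with $\sigma(s+\epsilon/2)>s$. Since $n_0$ does not depend on $d$, this probability is $o(e^{-dNs})$ once $d$ is large, as are the exceptional probabilities in the pruning step. Finally, $W$ equals $\widetilde W$ except on the deleted rows and columns, where it vanishes. Thus $\cH(W)\le\cH(\widetilde W)+3\beta\epsilon'h(0)\le s+\epsilon$.
\end{proof}

Define the lower semicontinuous function
\begin{equation}
\psi_x(k)=\lim_{\epsilon\downarrow0}\,\inf\{\cH(W):|F_W(x)-k|\le\epsilon\}.
\end{equation}
For every compact interval $K$, the proposition gives
\begin{equation}\label{eq:up}
\limsup_{d\to\infty}\limsup_{N\to\infty}\frac1{dN}\ln\Prob[\cI(x)/N\in K]\le-\min_K\psi_x .
\end{equation}
In particular, $\liminf_{d}\Psi_x(k)/d\ge\psi_x(k)$.

\subsection{Lower bound on probabilities}

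\begin{proposition}\label{pr:low}
Let $W$, $W^-$ and $W^+$ be strictly positive profiles. Then $\limsup_d\cF_x(\theta d)/d\le\cH(W)+\theta F_W(x)$ for every real $\theta$. If $F_{W^-}(x)<k<F_{W^+}(x)$, then for all large $d$
\begin{equation}
\Psi_x(k)\le d\iint\max\{h(W^-),h(W^+)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_W$ be the law in which each entry is tilted by $e^{t_{i\mu}\xi_{i\mu}^2}$, with $t_{i\mu}=h'(W(i/N,\mu/N))$. Lemma \ref{lem:typ} applies to $Q_W$. The logarithm of its density with respect to the original law is
\begin{equation}
\sum_{i,\mu}\Big\{t_{i\mu}\xi_{i\mu}^2-\ln\Big[1+\frac dN\Lambda(t_{i\mu})\Big]\Big\},
\end{equation}
which has mean $dN\cH(W)+O(1)$ under $Q_W$. The first claim follows from Jensen's inequality.

For the second, draw $\bm\xi^\pm$ independently from $Q_{W^\pm}$, and replace the columns of $\bm\xi^-$ one at a time by those of $\bm\xi^+$. With probability tending to one, the count starts below $\lfloor kN\rfloor$ and ends above it. It moves by at most one at each step. So one of the $P+1$ intermediate product laws gives probability at least $1/(2P+2)$ to the event $\cI(x)=\lfloor kN\rfloor$.

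Under that law, the logarithm of its density is a sum of independent bounded terms. The sum has variance $O(N)$ and mean at most $dN\iint\max\{h(W^-),h(W^+)\}+O(1)$. By Bernstein's inequality it exceeds its mean by $N^{2/3}$ with probability $o(1/N)$. Changing back to the original law proves the claim.
\end{proof}

Taking the constant profiles $W^\pm=u_k\mp\epsilon$ and letting $\epsilon\to0$, we get
\begin{equation}\label{eq:Jup}
\limsup_{d\to\infty}\Psi_x(k)/d\le J_x(k)\qquad\text{for all }x>0,\ k\in(k_-,1).
\end{equation}

\section{Stability of the Marchenko--Pastur law}\label{app:B}

Split the cost of a profile into the cost of its mean and an excess:
\begin{equation}
\bar u=\frac1\alpha\iint W,\qquad \cE(W)=\cH(W)-\alpha h(\bar u)\ge0 .
\end{equation}

\begin{proposition}\label{pr:key}
(a) For each compact $X\subset(0,\infty)$ there is $C_0$ such that, whenever $x\in X$ and $1/2\le\bar u\le2$,
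\begin{equation}\label{eq:key}
|F_W(x)-F(x/\bar u)|\le C_0\,\cE(W).
\end{equation}

(b) If $x\to x_*\in\cO$ and $\cH(W)\to0$, then (\ref{eq:key}) holds with $1/\gamma(x_*)+o(1)$ in place of $C_0$.

(c) Let $x_*\in\cO$ and $w_*=w(x_*)$. Fix $b>-\beta$ with $b/w_*>1$. Let $W_\sigma(v,\cdot)=1+b/\beta$ for $v$ in an interval of length $\sigma$ of a shorter side, and $W_\sigma=1$ elsewhere. As $\sigma\to0$ and $x\to x_*$,
\begin{equation}
F_{W_\sigma}(x)=F(x)-\mathrm{sgn}(w_*)\,\sigma\,(1+o(1)).
\end{equation}
\end{proposition}

For small inhomogeneities $\cE$ is quadratic, so (\ref{eq:key}) is a second-order estimate at a real energy. We prove it by interpolating the logarithmic potential. This requires only that $g$ stay bounded, which remains true at the edges, where the linearization of (\ref{eq:qve}) degenerates.

\subsection{An a priori bound}

We work on the ray $z=\sqrt x+i\eta$, $\eta>0$, with $x\in X$. Let $w=w(z^2)$ solve (\ref{eq:w}) with $z^2$ in place of $x$. This function is non-real for $\eta>0$ and tends to infinity with $\eta$. It extends continuously to $\eta=0$, and its boundary value defines $w(x)$ for all $x>0$.

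Write $W=1+V$. Let $n_v\in\{\alpha,1\}$ be the length of the side opposite to $v$, and put
\begin{equation}
a_v=\int|V(v,\cdot)|,\qquad b_v=\int V(v,\cdot),\qquad G_v=\frac{1+n_v/w}z,\qquad g_v^0=\frac{w\,G_v}{w-b_v}.
\end{equation}
The function $G$ is constant on each side. If $\bar G_v$ denotes its value on the side opposite to $v$, then (\ref{eq:w}) gives
\begin{equation}\label{eq:G}
G_v\bar G_v=1/w,\qquad 1/G_v=z-n_v\bar G_v,\qquad 1/g_v^0=z-(n_v+b_v)\bar G_v .
\end{equation}
Let $m_v$ be the integral of $g$ over the side opposite to $v$, and set $\hat g_v=1/(z-m_v)$.

For $A\ge1$, call $V$ \emph{$(\epsilon,A)$-admissible} at $x$ if there is a set $B\subset\cV$ such that:
\begin{enumerate}
\item[(i)] $\iint|V|\le\epsilon$, and $a_v\le\epsilon$ for $v\notin B$;
\item[(ii)] for $v\in B$, one has $a_v\le A$, $\int_B|V(v,\cdot)|\le\epsilon$, and $|w-b_v|\ge1/A$ on the whole ray.
\end{enumerate}

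\begin{lemma}\label{lem:apriori}
There are $\epsilon_0$ and $C$, depending only on $A$, $X$ and $\alpha$, with the following property. If $V$ is $(\epsilon,A)$-admissible and $\epsilon\le\epsilon_0$, then $|g_v-g_v^0|+|\hat g_v-G_v|\le C\sqrt\epsilon$ for all $v$ and all $\eta>0$.
\end{lemma}

\begin{proof}
We use the continuity argument familiar from local laws \cite{EY}. For small $\epsilon$, both $|zG_v|$ and $|zg_v^0|$ are at most $\Gamma=(1+\beta/\sqrt\alpha)(1+A^2)$. Suppose that $\sup_v|zg_v|\le3\Gamma$ for all $\eta\ge\eta_1$. This is true when $\eta_1$ is large, because $zg_v\to1$.

Put $p=\iint W(v,v')g_vg_{v'}$. Integrating $zg=1+gWg$ over one side gives $m_v=(n_v+p)/z$. Therefore
\begin{equation}
p=\frac{(1+p)(\alpha+p)}{z^2}+\iint Vgg,\qquad\text{that is,}\qquad (p-\alpha/w)(p-w)=-z^2\iint Vgg .
\end{equation}
So, for $\eta\ge\eta_1$, $p$ lies within $\varrho=3\Gamma\sqrt\epsilon$ of one of the roots $\alpha/w$ and $w$.

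The distance between the roots is $|z^2-\lambda_+|^{1/2}|z^2-\lambda_-|^{1/2}$, which increases with $\eta$. As $\eta\to\infty$, we have $p\to0$ and $w\to\infty$. By continuity, $p$ stays within $\varrho$ of $\alpha/w$ as long as the distance between the roots exceeds $2\varrho$. For smaller $\eta$ it is within $3\varrho$ of both roots. In either case $|p-\alpha/w|\le3\varrho$, and hence $|m_v-n_v\bar G_v|\le C\sqrt\epsilon$.

By (\ref{eq:G}) this gives $|\hat g_v-G_v|\le C\sqrt\epsilon$. For $v\notin B$ we have $|1/g_v-1/\hat g_v|=|(Vg)_v|\le C\epsilon$, so $|g_v-G_v|\le C\sqrt\epsilon$ as well. For arbitrary $v$,
\begin{equation}
\frac1{g_v}-\frac1{g_v^0}=n_v\bar G_v-m_v-\int V(v,v')\,(g_{v'}-G_{v'})\,dv' .
\end{equation}
The part of the integral outside $B$ is at most $CA\sqrt\epsilon$, and the part over $B$ is at most $C\epsilon$. Thus $|g_v/g_v^0-1|\le C\sqrt\epsilon$. For small $\epsilon$ this improves the assumed bound to $\sup_v|zg_v|\le2\Gamma$. By continuity, all these estimates extend to every $\eta>0$.
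\end{proof}

\subsection{Interpolation}

With principal logarithms, we have
\begin{equation}\label{eq:Phi}
\Phi\equiv\int\ln(z-\lambda)\,\nu_W(d\lambda)=\int(zg_v-\ln g_v-1)\,dv-\iint Wgg .
\end{equation}
Indeed, by (\ref{eq:qve}) the right side is stationary in $g$. Both sides therefore have $z$-derivative $\int g$, and both equal $(1+\alpha)\ln z+o(1)$ at infinity. By (\ref{eq:lip}), $\im\Phi\to\pi[1-F_W(x)]$ as $\eta\to0$.

\begin{lemma}\label{lem:interp}
Suppose that $tV$ is $(\epsilon,A)$-admissible at $x$ for every $t\in[0,1]$, with $\epsilon\le\epsilon_0$. Then, with $C$ depending only on $A$, $X$ and $\alpha$,
\begin{equation}
|F_{1+V}(x)-F(x)|\le C\big(\sqrt\epsilon+|\im w(x)|\big)\Big(\Big|\iint V\Big|+\int a_v^2\,dv\Big).
\end{equation}
\end{lemma}

\begin{proof}
For the profile $1+tV$, stationarity gives $\partial_t\Phi=-\iint Vgg$. Let $\hat g_1,\hat g_2$ be the values of $\hat g$ on the two sides. For $v\in\cV_1$ and $v'\in\cV_2$, write
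\begin{equation}
g_vg_{v'}=\hat g_1\hat g_2+(g_v-\hat g_1)g_{v'}+\hat g_1(g_{v'}-\hat g_2),
\end{equation}
and use the identity $g_v-\hat g_v=t\,g_v\hat g_v(Vg)_v$. We find
\begin{equation}
\iint Vgg=\hat g_1\hat g_2\iint V+t\hat g_1\int_{\cV_1}g_v\,(Vg)_v^2\,dv+t\hat g_1\hat g_2\int_{\cV_2}b_v\,g_v\,(Vg)_v\,dv .
\end{equation}
The right side is an integral of products of at most four values of $g$ and $\hat g$. The weights are real, with total absolute mass at most $|\iint V|+\int a_v^2$.

By Lemma \ref{lem:apriori}, all the factors are bounded. The explicit forms of $G$ and $g^0$ show that their imaginary parts are at most $C(\sqrt\epsilon+|\im w(x)|)+o(1)$ as $\eta\to0$, uniformly in $t$. Take the imaginary part, integrate over $t$, and let $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:key}}

For parts (a) and (b), write $W/\bar u=1+V$, so that $\iint V=0$. By scaling, we must compare $F_{1+V}$ with $F$ at the point $x/\bar u$. This point stays in a compact set, and we rename it $x$. We have $\cE=\iint\phi(V)$ with
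\begin{equation}
\phi(s)=h(\bar u+\bar us)-h(\bar u)-h'(\bar u)\,\bar us .
\end{equation}
By (\ref{eq:h}), uniformly for $1/2\le\bar u\le2$,
\begin{equation}\label{eq:phi}
\phi(s)\ge c\,[(1+s)\ln(1+s)-s]\ge\frac{c\,s^2}{2(1+|s|)} .
\end{equation}
Put $c_v=\int\phi(V(v,\cdot))$, so that $\int c_v\,dv=2\cE$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ac}
a_v^2\le Cc_v(1+a_v),\qquad\text{and hence}\qquad a_v\le C(1+c_v).
\end{equation}
In particular, for $\epsilon\le1$ the set $B=\{v:a_v>\epsilon\}$ has measure at most $C\cE/\epsilon^2$.

For $R\subset B$, let $V^R$ be $V$ with the rows and columns in $R$ set to zero. Then $|\iint V^R|\le\int_Ra_v\le C(|R|+\cE)$. If $a_v\le A$ outside $R$, then also $\int_{R^c}a_v^2\le C(1+A)\cE$. Suppose in addition that every $tV^R$, $0\le t\le1$, is $(\epsilon,A)$-admissible, with $\epsilon\le\epsilon_0$. Then (\ref{eq:rank}) and Lemma \ref{lem:interp} give
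\begin{equation}\label{eq:R}
|F_{1+V}(x)-F(x)|\le|R|+C\big(\sqrt\epsilon+|\im w(x)|\big)(|R|+\cE),
\end{equation}
where $C$ depends on $A$ but not on $\epsilon$.

\emph{Part (a).} Take $A=1$, a fixed small $\epsilon$, and $R=B$. Every row and column of $V^R$ has absolute integral at most $\epsilon$. So each $tV^R$ is admissible with an empty exceptional set, and (\ref{eq:R}) yields (\ref{eq:key}).

\emph{Part (b).} Here $\bar u\to1$ and $\cE\to0$. Put $\gamma=\gamma(x_*)$ and fix $0<\tau<\gamma$. The set
\begin{equation}
I=\{b\ge-\beta:\ \beta h(1+b/\beta)\le\gamma-\tau/2\}
\end{equation}
is a compact interval that contains $0$ and, by (\ref{eq:gamma}), does not contain $w(x_*)$. Recall that $w$ is continuous down to $\eta=0$, non-real for $\eta>0$, and divergent at infinity. So there is $A$ such that, for $x$ near $x_*$, the values of $w$ on the whole ray stay at distance at least $2/A$ from $I$. We will enlarge $A$ once below, independently of $\epsilon$. Fix $\epsilon\le\min(\epsilon_0,1/A)$ and take $R=R_1\cup R_2$, where
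\begin{equation}
R_1=\Big\{v\in B:\int_{B^c}\phi(V(v,\cdot))>\gamma-\tau\Big\},\qquad
R_2=\Big\{v\in B:\int_B|V(v,\cdot)|>\epsilon\Big\}.
\end{equation}

Each pair with one end in $B$ and the other in $B^c$ is counted once in $\cE$. Therefore $|R_1|\le\cE/(\gamma-\tau)$. By (\ref{eq:phi}), for every $L$ there is $C_L$ with $\phi(s)\ge L|s|-C_L$. Hence $c_v\ge L\epsilon-C_L|B|$ on $R_2$. Since $|B|\to0$ and $L$ is arbitrary, $|R_2|=o(\cE)$.

Now let $v\in B\setminus R$ and $b_v^*=\int_{B^c}V(v,\cdot)$. By (\ref{eq:phi}), $a_v\le\epsilon+C(1+\gamma)$, which is at most $A$ after enlarging $A$. Extend $V(v,\cdot)1_{B^c}$ by zero to an interval of length $\beta$. Jensen's inequality then gives $\beta\phi(b_v^*/\beta)\le\gamma-\tau$. Since $\phi\to h(1+\cdot)$ uniformly on compact subsets of $[-1,\infty)$, eventually $b_v^*\in I$ for all such $v$.

Because $v\notin R_2$, the integral $\int V^R(v,\cdot)$ lies within $\epsilon$ of $I$, and so do its multiples by $t\in[0,1]$. Finally, $\iint|V|\to0$ by (\ref{eq:phi}). Thus every $tV^R$ is eventually admissible, with exceptional set $B\setminus R$. As $\im w(x)\to0$, eq.\ (\ref{eq:R}) gives
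\begin{equation}
|F_{1+V}(x)-F(x)|\le\Big[\frac1{\gamma-\tau}+C_\tau\sqrt\epsilon+o(1)\Big]\cE .
\end{equation}
Let $\epsilon\to0$ and then $\tau\to0$.

\emph{Part (c).} Let $B$ be the interval of length $\sigma$. On $B$ we have $n_v=\beta$ and $b_v=b\ne w_*$. So $W_\sigma-1$ is $(\sigma|b|,A)$-admissible for a fixed $A$ and all $x$ near $x_*$. On the side containing $B$, the solution $g$ takes a value $g_B$ on $B$ and a value $g_o$ elsewhere. By Lemma \ref{lem:apriori}, as $\eta,\sigma\to0$ and $x\to x_*$,
\begin{equation}
g_o\to\frac{1+\beta/w_*}{\sqrt{x_*}},\qquad \frac{g_B}{g_o}\to\frac{w_*}{w_*-b}<0 .
\end{equation}
The first limit is nonzero and has the sign of $w_*$, because $w_*>-\beta$.

Differentiate (\ref{eq:Phi}) with respect to $\sigma$. By stationarity and (\ref{eq:qve}), $\partial_\sigma\Phi=\ln g_o-\ln g_B$. Both $g_o$ and $g_B$ lie in the lower half-plane, so $\im\partial_\sigma\Phi\to\pi\,\mathrm{sgn}(w_*)$. Integrating from $0$ to $\sigma$ and letting $\eta\to0$ proves (c). \qed

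\section{Derivation of the rate function}\label{app:C}

We first record an estimate on $J_x$, for $x$ in a compact set. From the form of $\rho$ at the edges, $\rho(q(k))\ge c\,\kappa(k)^{1/3}$ on $(k_-,1)$. The function $\kappa$ is concave, and $\sqrt h$ is Lipschitz on $[1/2,2]$. Hence, if $\kappa(k')\ge\tau\kappa(k)$ and $u_k,u_{k'}\in[1/2,2]$, then
\begin{equation}\label{eq:Jlip}
\big|\sqrt{J_x(k)}-\sqrt{J_x(k')}\big|\le C_\tau\,\kappa(k)^{-1/3}\,|k-k'| .
\end{equation}
If moreover $J_x(k)\le L\kappa(k)$, it follows that
\begin{equation}\label{eq:Jlip2}
J_x(k)-J_x(k')\le2C_\tau\sqrt L\;\kappa(k)^{1/6}\,|k-k'| .
\end{equation}

\subsection{Proof of Theorem \ref{th:1}}

Put $h_0=\alpha\min\{h(1/2),h(2)\}$ and $\theta_0=\frac12\min\{h_0,1/C_0\}$. If $1/2\le\bar u\le2$, Proposition \ref{pr:key}(a) gives
\begin{equation}\label{eq:master}
\cH(W)\ge\alpha h(\bar u)+\theta_0|F_W(x)-F(x/\bar u)|+\tfrac12\cE(W).
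\end{equation}
Otherwise $\cH(W)\ge h_0\ge\theta_0|F_W(x)-F(x)|$. Combining the two cases, we obtain for every $k$
\begin{equation}\label{eq:Xi}
\psi_x(k)\ge\Xi_x(k)\equiv\min_{u>0}\big[\alpha h(u)+\theta_0|k-F(x/u)|\big].
\end{equation}

\emph{Part (a).} For $|\theta|\le\theta_0$, eq.\ (\ref{eq:Xi}) implies $\psi_x(k)+\theta k\ge f_x(\theta)$ for all $k$. Cover $[0,1]$ by short intervals and apply (\ref{eq:up}) to each. This gives $\liminf_d\cF_x(\theta d)/d\ge f_x(\theta)$. Proposition \ref{pr:low} with constant profiles gives the opposite inequality.

\emph{Part (b).} By (\ref{eq:Jup}), it suffices to show that $\Xi_x(k)\ge J_x(k)$. Take $c_0\le\theta_0/2$. Then $J_x(k)<h_0$, so $u_k\in[1/2,2]$. In (\ref{eq:Xi}) we need only consider $u$ with $\alpha h(u)<J_x(k)$, and these also lie in $[1/2,2]$. Put $k'=F(x/u)$.

If $|k-k'|\ge\kappa(k)/2$, then $\theta_0|k-k'|\ge c_0\kappa(k)\ge J_x(k)$. Otherwise $\kappa(k')\ge\kappa(k)/2$ and $u=u_{k'}$. In that case (\ref{eq:Jlip2}) gives $J_x(k)-\alpha h(u)\le\theta_0|k-k'|$, provided $c_0$ is small enough.

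\emph{Part (c).} Apply Proposition \ref{pr:up} to the thresholds $\{x,x'\}$, with $s=J_x(k)+\epsilon$. By (b), its exceptional event is negligible compared with the conditioning event when $d$ is large. So, with conditional probability tending to one, there is a profile with
\begin{equation}
\cH(W)\le J_x(k)+2\epsilon,\qquad |F_W(x)-k|\le2\epsilon,\qquad |F_W(x')-\cI(x')/N|\le\epsilon .
\end{equation}
For small $\epsilon$ its mean lies in $[1/2,2]$. Then (\ref{eq:master}) and $\Xi_x(k)\ge J_x(k)$ force $\cE(W)=O(\epsilon)$. Proposition \ref{pr:key}(a) at $x$ gives $F(x/\bar u)=k+O(\epsilon)$, so $\bar u=u_k+O(\epsilon)$. The same proposition at $x'$ gives $F_W(x')=F(x'/u_k)+O(\epsilon)$. \qed

\subsection{Proof of Theorem \ref{th:2}}

By compactness, it is enough to consider sequences with $x\to x_*\in X$ and $\kappa\to0$. Along them, eventually $\kappa=\kappa(k)$. Write $\ell=\min\{\gamma(x)\kappa,J_x(k)\}$, which is positive.

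\emph{Upper bound.} The bound by $J_x(k)$ is (\ref{eq:Jup}). Next take $b$ as in Proposition \ref{pr:key}(c), and fix a small $\tau>0$. Consider nested profiles $W_\sigma$ with $\sigma=(1-\tau)\kappa$ and $\sigma=(1+\tau)\kappa$. For small $\kappa$, their values of $F_{W_\sigma}(x)$ lie on opposite sides of $k$. Proposition \ref{pr:low} gives
\begin{equation}
\limsup_{d\to\infty}\Psi_x(k)/d\le(1+\tau)\,\kappa\,\beta h(1+b/\beta).
\end{equation}
Letting $\tau\to0$ and $b\to w(x_*)$ yields the bound $(1+o(1))\gamma(x)\kappa$.

\emph{Lower bound.} We show that $\psi_x(k)\ge(1-o(1))\ell$. If this fails, there are $\tau>0$ and a sequence of profiles with $\cH(W)\le(1-\tau)\ell$ and $|F_W(x)-k|=o(\ell)$. Then $\cH(W)\to0$ and $\bar u\to1$. Put $k'=F(x/\bar u)$. By Proposition \ref{pr:key}(b), eventually
\begin{equation}
|k-k'|\le\frac{(1-\tau+o(1))\,\ell}{\gamma(x_*)}\le(1-\tau/2)\,\kappa .
\end{equation}
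Hence $k'\in(k_-,1)$, $\kappa(k')\ge\tau\kappa/2$ and $\bar u=u_{k'}$. Since $k$ and $k'$ both tend to $F(x_*)$ and $q(k')=x/\bar u\to x_*$, we also have $q(k)\to x_*$ and $u_k\to1$.

Now $J_x(k')=\alpha h(\bar u)\le\cH(W)=O(\kappa)$. By (\ref{eq:Jlip}), $J_x(k)=O(\kappa)$ too. Then (\ref{eq:Jlip2}) gives $J_x(k)-J_x(k')\le O(\kappa^{1/6}\ell)$. It follows that
\begin{equation}
\cH(W)\ge J_x(k')\ge J_x(k)-o(\ell)\ge(1-o(1))\,\ell,
\end{equation}
which is a contradiction. \qed

\subsection{Proof of Theorem \ref{th:3}}

We begin with a criterion. Let $k_1\in(k_-,1)$ and $\theta_1=J_x(k_1)/|k_1-F(x)|$, and put $\Omega(k)=\theta_1|k-F(x)|$. Suppose that $K$ is a compact interval of positive length, strictly between $F(x)$ and $k_1$, and that for some $c>0$
\begin{equation}\label{eq:crit}
\psi_x\ge\Omega+3c\qquad\text{on }K .
\end{equation}
We claim that all the conclusions of part (a) then hold.

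By Theorem \ref{th:2}, we can choose $k_0$ between $F(x)$ and $K$ with $\Psi_x(k_0)\le cd$ for large $d$. By (\ref{eq:Jup}), $\Psi_x(k_1)\le d[\Omega(k_1)+c]$ for large $d$. So the chord of $\Psi_x$ between $k_0$ and $k_1$ lies below $d(\Omega+c)$. Keeping a single term in the average that defines $\cF_x$ shows that $\Psi_x^*$ is at most the upper limit $\Psi_x$. Since $\Psi_x^*$ is convex, $\Psi_x^*\le d(\Omega+c)$ between $k_0$ and $k_1$.

On the other hand, cover $K$ by finitely many short intervals and use (\ref{eq:up}), (\ref{eq:crit}) and lower semicontinuity. For large $d$, every $k\in K$ then has a neighborhood $U$ with
\begin{equation}\label{eq:nbhd}
\limsup_{N\to\infty}\frac1N\ln\Prob[\cI(x)/N\in U]\le-d\,[\Omega(k)+2c].
\end{equation}
Thus on $K$ the function $\Psi_x$ exceeds both $\Psi_x^*$ and the chord by at least $cd$. This proves the inequality and the failure of convexity.

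The jump of the derivative follows by a standard argument \cite{Touchette}. Suppose that $\cF_x$ is differentiable at $y$, with $\cF_x'(y)=k$. Under the law tilted by $e^{-y\cI(x)}$, the ratio $\cI(x)/N$ then converges to $k$ in probability. Undoing the tilt shows that every neighborhood of $k$ has probability at least $e^{-N[\Psi^*_x(k)+o(1)]}$, along the subsequence that defines $\cF_x$. By (\ref{eq:nbhd}) this is impossible for $k\in K$.

One-sided derivatives of a concave function are limits of derivatives, so they avoid the interior of $K$. But $\Psi_x^*$ is finite on a neighborhood of $K$, so each point of $K$ is a supergradient of $\cF_x$ at some $y$. Applying this to an interior point of $K$, we find a single $y_c$ whose superdifferential contains all of $K$. The claim is proved.

\emph{Part (a).} Choose $k_1$ with $\theta_1<\gamma(x)$. Since $x$ lies outside $[\lambda_-,\lambda_+]$, the function $J_x$ is bounded below by a positive constant. The lower bound in the proof of Theorem \ref{th:2} therefore gives $\psi_x(k)\ge(1-o(1))\gamma(x)\kappa$ as $\kappa\to0$. So (\ref{eq:crit}) holds on any compact interval in $(k_-,1)$ sufficiently close to $F(x)$.

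\emph{Part (b).} Write $q(k)=\lambda_\pm(1\mp s)$ and $\kappa=|k-F(x)|$. As $s,\delta\to0$, we have $\kappa\sim A_\pm s^{3/2}$ and $J_x(k)\sim\alpha(\delta+s)^2/(2\mu_4)$, which is (\ref{eq:edge}). The choice $s=3\delta$ shows that $\theta_c=O(\delta^{1/2})$.

For $s$ bounded away from zero, $J_x(k)/\kappa$ is bounded away from zero uniformly in small $\delta$. For fixed $\delta$, it diverges as $s\to0$. So the infimum is attained, and all minimizers have $s\to0$ as $\delta\to0$. The function $(\delta+s)^2s^{-3/2}$ has its unique minimum at $s=3\delta$, and this gives (\ref{eq:asym}).

Take $X$ to be a compact neighborhood of $\lambda_\pm$. For small $\delta$ we have $\theta_c<\min\{\theta_0,\gamma(x)\}$. By the definition of $\theta_c$ and continuity, $\alpha h(u)\ge\theta_c|F(x/u)-F(x)|$ for all $u>0$. Hence
\begin{equation}
\alpha h(u)+\theta_0|k-F(x/u)|\ge\theta_c|k-F(x)|+(\theta_0-\theta_c)\,|k-F(x/u)| .
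\end{equation}
Equality in the resulting bound $\Xi_x(k)\ge\theta_c|k-F(x)|$ would force $u=u_k$ and $J_x(k)=\theta_c|k-F(x)|$. By the choice of $k_c$, this cannot happen strictly between $F(x)$ and $k_c$. Since $\Xi_x$ is continuous, (\ref{eq:Xi}) gives (\ref{eq:crit}) with $k_1=k_c$ on every compact interval strictly between these two points.

It remains to locate $y_c$. At the upper edge, $f_x(\theta)=\theta F(x)$ for $\theta\le\theta_c$. Also $f_x(\theta)\le J_x(k_c)+\theta k_c$ for all $\theta$, with equality at $\theta_c$. So the slope of $f_x$ is $F(x)$ below $\theta_c$ and at most $k_c$ above it. By Theorem \ref{th:1}(a), the concave functions $\cF_x(\theta d)/d$ converge to $f_x$ on $[-\theta_0,\theta_0]$. Their slopes can therefore cross $K$ only at $\theta_c+o(1)$. At the lower edge the same argument applies with $\theta$ replaced by $-\theta$. \qed

\begin{thebibliography}{99}
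\bibitem{Fan} J. Fan, F. Han and H. Liu, Natl. Sci. Rev. {\bf 1}, 293 (2014).
\bibitem{Wishart} J. Wishart, Biometrika {\bf 20A}, 32 (1928).
\bibitem{MV} S. N. Majumdar and P. Vivo, Phys. Rev. Lett. {\bf 108}, 200601 (2012).
\bibitem{MPC16} F. L. Metz and I. P\'erez Castillo, Phys. Rev. Lett. {\bf 117}, 104101 (2016).
\bibitem{PCM} I. P\'erez Castillo and F. L. Metz, \emph{Large deviation theory for diluted Wishart random matrices}, Phys. Rev. E {\bf 97}, 032124 (2018), arXiv:1801.03726.
\bibitem{PCMcond} I. P\'erez Castillo and F. L. Metz, Phys. Rev. E {\bf 98}, 020102 (2018).
\bibitem{GPC} E. Guzm\'an-Gonz\'alez and I. P\'erez Castillo, \emph{Replica theory for the rate functional of the empirical spectral distribution function of diluted Hermitian matrices}, arXiv:2606.17868.
\bibitem{PCnotes} I. P\'erez Castillo, \emph{Statistical mechanics of random matrices}, arXiv:2606.08706.
\bibitem{BC} C. Bordenave and P. Caputo, Probab. Theory Relat. Fields {\bf 163}, 149 (2015).
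\bibitem{BGM} C. Bordenave, A. Guionnet and C. Male, \emph{Large deviations for macroscopic observables of heavy-tailed matrices}, arXiv:2409.14027.
\bibitem{Augeri} F. Augeri, \emph{Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices}, Adv. Math. {\bf 466}, 110156 (2025).
\bibitem{SC} G. Semerjian and L. F. Cugliandolo, J. Phys. A {\bf 35}, 4837 (2002).
\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, Ann. Probab. {\bf 49}, 1347 (2021).
\bibitem{TY} K. Tikhomirov and P. Youssef, \emph{Outliers in spectrum of sparse Wigner matrices}, arXiv:1904.07985.
\bibitem{AB} F. Augeri and A. Basak, \emph{Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices}, arXiv:2304.13364.
\bibitem{VLSV} D. Venturelli, P. Le Doussal, G. Schehr and P. Vivo, \emph{Replica approach to top-eigenvalue large deviations: localization transition in diluted Gaussian Wigner matrices}, arXiv:2612.28397.
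\bibitem{MPC19} F. L. Metz and I. P\'erez Castillo, Phys. Rev. E {\bf 100}, 012305 (2019).
\bibitem{MP} V. A. Marchenko and L. A. Pastur, Math. USSR Sb. {\bf 1}, 457 (1967).
\bibitem{Zhu} Y. Zhu, Random Struct. Algorithms {\bf 56}, 251 (2020).
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem. Am. Math. Soc. {\bf 261} (2019), arXiv:1506.05095.
\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, \emph{A Dynamical Approach to Random Matrix Theory} (American Mathematical Society, Providence, 2017).
\bibitem{Touchette} H. Touchette, Phys. Rep. {\bf 478}, 1 (2009).
\end{thebibliography}

\end{document}
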